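\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{The Local Structure of Strategyproof Linear Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In strategic linear regression, each agent reports a label and wants the fitted hyperplane to pass close to her own data point. The central open problem in this model is to describe all \emph{strategyproof} mechanisms. We solve it locally. For features in general position, take any measurable, locally bounded, strategyproof mechanism that fits noiseless data exactly. We show that near almost every hyperplane it coincides, on a set of inputs of density one, with one of finitely many explicit \emph{group} strategyproof mechanisms. This identifies an optimal mechanism for each design, both in the worst case and under random noise. It also shows that incentives limit robustness: in polynomial regression of degree $d$, the tolerable fraction of outliers drops from $1/2$ to exactly $1/(d+2)$. Finally, we show that public features are essential. If agents can also misreport features, one outlier can be tolerated but two cannot, and the estimation error does not vanish, however many agents there are.
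\end{abstract}

\section{Introduction}

Training data is often supplied by people who have a stake in the model learned from it. A store manager who reports demand wants the forecast for her store to match her needs, and will distort her report if that helps~\cite{DFP10}. Unlike random or adversarial errors, such errors can be prevented. It suffices to use a learning rule that is \emph{strategyproof}, so that an honest report is a dominant strategy.

When the task is to fit a constant, Moulin's theorem~\cite{Moulin80} lists all strategyproof rules, and questions about what they can achieve become questions about generalized medians. Linear regression has no such list. Several families of strategyproof mechanisms are known~\cite{PP04,DFP10,CPPS18,HS20}, but little is known about what lies outside them. Chen, Podimata, Procaccia, and Shah~\cite{CPPS18} singled out a constructive characterization as their most ambitious open problem, with the aim of using it to find the best mechanism. Huang et al.~\cite{HPMTC26} recently determined the best approximation ratio on the worst design, and posed the characterization problem again.

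Several basic questions depend on it. Which strategyproof mechanism is best for the design one actually has? Can a mechanism resist both manipulation and a large number of outliers? And is anything possible without the standard assumption that features are public? We prove a structure theorem for strategyproof mechanisms and use it to answer these questions.

\subsection{Our Model and Results}

There are $n$ agents. Agent $i$ has features $x_i\in\R^d$ and a private label $y_i$, and has single-peaked preferences over the value of the fitted hyperplane at $x_i$. Mechanisms are deterministic, and features are in general position. Our one substantive requirement is unanimity: if all reports lie on a hyperplane, that hyperplane is returned. We also assume measurability and local boundedness. We do not assume continuity, equivariance, anonymity, or any guarantee against coalitions.

We first describe a finite family of \emph{simplicial} mechanisms. Each is given by a list of permitted sign patterns for the residuals, and returns the unique hyperplane whose residuals are permitted. All are group strategyproof. They include the generalized resistant hyperplane mechanisms of~\cite{CPPS18} and, for generic weights, weighted $L_1$ regression.

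Our main result (Theorem~\ref{thm:main}) is that locally there is nothing else. Near almost every hyperplane, every strategyproof mechanism that meets our requirements \emph{equals} a simplicial mechanism on a set of inputs of density one. Any guarantee that is invariant under rescaling and under adding a hyperplane to the data, and is preserved by limits, can therefore be met by a simplicial mechanism if it can be met at all. We draw three consequences.

\emph{Efficiency} (Theorem~\ref{thm:efficiency}). For every design and every norm, the optimal approximation ratio of strategyproof mechanisms is an explicit minimum over a finite set. For every noise density and loss, a simplicial mechanism is exactly minimax at every sample size. In both senses, group strategyproofness costs nothing beyond strategyproofness.

\emph{Outliers} (Theorem~\ref{thm:outliers}). Without incentives, almost half of the labels can be arbitrarily corrupted. With incentives, the best possible fraction in polynomial regression of degree $d$ is $1/(d+2)$. In particular, it is $1/3$ for fitting a line. A fraction $1/(2d+2)$ is achievable on every design.

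\emph{Private features} (Theorem~\ref{thm:private}). If agents may misreport $x_i$ as well, a strategyproof mechanism can still tolerate one outlier. None tolerates two, for any $n$. Moreover, on every design, the error under small Gaussian noise exceeds the noise level with probability bounded below independently of $n$.

Our characterization is local, and a global one remains open. Example~\ref{ex:wild} shows that a global description would have to involve arbitrary Borel sets.

\subsection{Related Work}

The model is due to Perote and Perote-Pe\~na~\cite{PP04} and Dekel, Fischer, and Procaccia~\cite{DFP10}. Chen et al.~\cite{CPPS18} characterized strategyproofness one agent at a time, and their condition is our starting point. Huang et al.~\cite{HPMTC26} proved that, in our notation, the best ratio for squared loss on the worst design is $d+2$. Their lower bounds average a mechanism over translations of the data. Our proof also begins with such an average, but uses it to recover the mechanism itself. For facility location, Jia~\cite{Jia26} follows a similar plan of normalizing a mechanism and then classifying the result.

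Our tools have other precedents. The divergence of a quantile regression fit is known to count its interpolated points~\cite{LZ08}. Simplicial mechanisms are triangulations of a vector configuration~\cite{DRS10}. Our bound on outliers is a regression depth argument~\cite{RH99}. The value $1/3$ is the breakdown point of the catline~\cite{HR98}, and appears in the McMullen--Shephard bound for centrally symmetric polytopes~\cite{MS68}. What is new is that such bounds constrain every strategyproof mechanism.

Manipulable features have been studied in classification, where agents seek a favorable label~\cite{HMPW16}. In our setting they lead to a social choice problem in several dimensions. Zhou's impossibility theorem~\cite{Zhou91} for such problems uses a much richer preference domain than ours.

\section{Model}

Let $N=\{1,\dots,n\}$ and $p=d+1$, and assume $n>p$. The \emph{design} $x=(x_i)_{i\in N}$ is always in \emph{general position}: any $p$ of its points are affinely independent. For $d=1$ this just says that they are distinct. The design is public until Section~\ref{sec:private}.

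We identify a hyperplane, that is, an affine function $v$ on $\R^d$, with its vector of outcomes $(v(x_i))_{i\in N}$. These vectors form a $p$-dimensional subspace $L\subset\R^n$. A \emph{basis} is a set $B$ of $p$ agents. For a profile $y\in\R^n$, let $z^B(y)\in L$ be the hyperplane that agrees with $y$ on $B$. By general position, a nonzero element of $L$ has at most $d$ zero entries. Hence, for $i\notin B$, the linear form $z^B_i(y)$ depends on every $y_j$ with $j\in B$.

\paragraph{Mechanisms.} A mechanism is a Borel measurable map $M:\R^n\to L$. Its \emph{residual} at $y$ is $y-M(y)$.

\begin{definition}[Proper Mechanisms]
A mechanism is \emph{proper} if $M(z)=z$ for all $z\in L$, and $M$ is bounded on bounded sets.
\end{definition}

Every mechanism with a finite approximation ratio is proper.

\paragraph{Agent preferences.} Agent $i$ cares only about her own outcome, and is strictly worse off as it moves away from $y_i$ in either direction. She may compare outcomes on opposite sides of $y_i$ in any way. Thus she prefers $b$ to $a$ under some such preference if and only if $(y_i-a)(b-a)>0$. If this fails and $b\ne a$, she strictly prefers $a$ under all of them.

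\paragraph{Incentives.} A mechanism is \emph{strategyproof} if no agent, with any such preference, can gain by misreporting. It is \emph{group strategyproof} if no coalition can misreport so that some member gains and none loses. By~\cite[Theorem~14]{CPPS18}, which builds on~\cite{Moulin80}, $M$ is strategyproof if and only if for every $i$ and $y_{-i}$ there are $\ell_i\le h_i$ in $[-\infty,\infty]$ with
\begin{equation}\label{eq:clip}
M_i(y_i,y_{-i})=\med(y_i,\ell_i,h_i)\qquad\text{for all }y_i\in\R .
\end{equation}

\section{A Finite Family of Group Strategyproof Mechanisms}

For $r,s\in\R^n$, write $r\preceq s$ if every nonzero $r_i$ has the same sign as $s_i$. A \emph{basic pattern} is a vector $\tau\in\{-1,0,1\}^n$ with exactly $p$ zeros. These form a basis $B(\tau)$. Let
\[
K_\tau=\bigl\{y:\ \sign\bigl(y-z^{B(\tau)}(y)\bigr)=\tau\bigr\}.
\]
This is an open convex cone, invariant under translation by $L$.

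For a set $C$ of $p+1$ agents, the \emph{wall} $W_C$ consists of the profiles in which the points of $C$ lie on a common hyperplane. It is a linear subspace of codimension one whose normal has support exactly $C$. A profile is \emph{generic} if it lies on no wall. The connected components of the set of generic profiles are \emph{chambers}. Each chamber is contained in $K_\tau$ or disjoint from it.

\begin{definition}[Tilings and Simplicial Mechanisms]
A set $\Sigma$ of basic patterns is a \emph{tiling} if every generic profile lies in $K_\tau$ for exactly one $\tau\in\Sigma$. A vector $r$ is \emph{accepted} if $r\preceq\tau$ for some $\tau\in\Sigma$. The \emph{simplicial mechanism} $T_\Sigma$ returns the $z\in L$ for which $y-z$ is accepted.
\end{definition}

Tilings are thus the $0/1$ solutions of a finite linear system with one equation per chamber. Geometrically, let $g_i$ be the image of the unit vector $e_i$ in $\R^n/L$. Then $K_\tau$ is the preimage of the open cone spanned by the nonzero vectors $\tau_ig_i$, and a tiling is a triangulation of the configuration $\{\pm g_i\}$.

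\begin{proposition}\label{prop:simplicial}
For every tiling $\Sigma$, the mechanism $T=T_\Sigma$ is well defined, Lipschitz, proper, and group strategyproof. It satisfies $T(\lambda y+z)=\lambda T(y)+z$ for all $\lambda>0$ and $z\in L$.
\end{proposition}
\begin{proof}
For generic $y$, put $T(y)=z^{B(\tau)}(y)$, where $y\in K_\tau$ and $\tau\in\Sigma$. This map is linear on each chamber. Let $y$ lie on a single wall $W_C$, and let $\tau,\tau'\in\Sigma$ be the patterns used on its two sides. If $B(\tau)\not\subseteq C$, then no entry of $y-z^{B(\tau)}(y)$ outside $B(\tau)$ vanishes. So $K_\tau$ contains a neighborhood of $y$, and $\tau'=\tau$. The same holds if $B(\tau')\not\subseteq C$. Otherwise both bases lie in $C$ and give the same hyperplane at $y$. In all cases the two one-sided limits of $T$ agree.

After an arbitrarily small perturbation, a segment between generic profiles crosses walls one at a time. Hence $T$ is Lipschitz on generic profiles and extends to a Lipschitz map on $\R^n$. For $\tau\in\Sigma$, the extension equals $z^{B(\tau)}$ on the closure of $K_\tau$. These closures cover $\R^n$, so $y-T(y)$ is always accepted. Conversely, if $z\in L$ and $y-z\preceq\tau\in\Sigma$, then $z=z^{B(\tau)}(y)$ and $y$ is in the closure of $K_\tau$, so $z=T(y)$. Thus $T_\Sigma$ is well defined. Equivariance and properness follow.

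Suppose a coalition changes the profile from $y$ to $y'$ and the outcome from $z$ to $z'\neq z$, and no member loses. Then $z'_i-z_i$ is zero or has the sign of $y_i-z_i$ whenever $y_i\ne y'_i$. Let $w_i=z'_i$ for these agents, and $w_i=y_i$ for the rest. We have $w-z\preceq y-z$ and $w-z'\preceq y'-z'$. Hence $z=T(w)=z'$, a contradiction.
\end{proof}

\begin{example}[Resistant hyperplanes]
A generalized resistant hyperplane mechanism makes the $k_t$-th smallest residual zero in each of $p$ suitably separated sets $S_t$. There is always exactly one such hyperplane~\cite[Proposition~8]{CPPS18}. So the basic patterns with one zero and $k_t-1$ negative entries in each $S_t$ form a tiling.
\end{example}

\begin{example}[Weighted $L_1$ regression]\label{ex:l1}
Fix weights $w_i>0$. For a basic pattern $\tau$, let $s$ be the vector in $L^\perp$ with $s_i=w_i\tau_i$ outside $B(\tau)$. Put $\tau$ in $\Sigma_w$ if $|s_i|\le w_i$ on $B(\tau)$. This is the first-order condition for $z^{B(\tau)}(y)$ to minimize $\sum_i w_i|y_i-z_i|$ when $y\in K_\tau$. Some minimizer always interpolates a basis. For $w$ outside finitely many hyperplanes, the inequalities are never tight, so at generic $y$ the minimizer is unique. For such \emph{generic weights}, $\Sigma_w$ is a tiling, and by continuity its mechanism returns a minimizer at every $y$.
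\end{example}

\section{Characterizing Strategyproof Mechanisms Locally}

A set has \emph{density one} at a point if it occupies a fraction tending to one of the balls around that point as their radius tends to zero.

\begin{theorem}\label{thm:main}
Let $M$ be a proper strategyproof mechanism. For almost every $z_0\in L$, there is a simplicial mechanism $T$ such that the set $\{y\in\R^n: M(y)=T(y)\}$ has density one at $z_0$.
\end{theorem}

We call $T$ the \emph{tangent} of $M$ at $z_0$. Every simplicial mechanism is its own tangent, so the family cannot be made smaller. Nor can density be replaced by agreement on a neighborhood.

\begin{example}\label{ex:wild}
Let $d=1$ and let $F\subseteq\R$ be a Borel set. Return the line through points $1$ and $2$ if $y_1\in F$, and through points $1$ and $3$ otherwise. This is proper and strategyproof. If both $F$ and its complement have positive measure in every interval, the mechanism has two different tangents within every open subset of $L$.
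\end{example}

The proof has two parts. We first show that near $L$, the returned hyperplane nearly always passes through $p$ reported points. We then show that the choice of these points depends only on the signs of the residuals.

\subsection{Strategyproofness Forces Interpolation}

Fix a proper strategyproof $M$. Let $\Pi$ be the orthogonal projection onto $L$, and let $u(y)=M(y)-\Pi y$. This map takes values in $L$ and vanishes on $L$. It may be highly discontinuous, but its averages along $L$ are well behaved. The next lemma is proved in Appendix~\ref{app:average}. It is immediate when $M$ has a finite approximation ratio.

\begin{lemma}\label{lem:average}
For every smooth compactly supported $\phi:L\to\R$, we have $\bigl\|\int_L u(z+h)\phi(z)\,dz\bigr\|=O(\|h\|^{1/2})$ for $h\in\R^n$ with $\|h\|\le1$.
\end{lemma}

Let $A(y)$ be the number of agents with $M_i(y)=y_i$.

\begin{lemma}[Interpolation Lemma]\label{lem:interpolation}
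Fix $R>0$. As $\lambda\to0$, the profiles $y$ with $\|\Pi y\|\le R$, $\|y-\Pi y\|\le\lambda$, and $A(y)<p$ have volume $O(\lambda^{n-p+1/2})$.
\end{lemma}
\begin{proof}
By~\eqref{eq:clip}, $M_i$ is Lipschitz along each line parallel to $e_i$. Almost everywhere on that line, its derivative is $1$ if $M_i(y)=y_i$ and $0$ otherwise. Since $\Pi$ has trace $p$, we get $\sum_i\partial_iu_i=A-p$. Integrating the $i$-th term by parts in $y_i$ gives
\begin{equation}\label{eq:div}
\int (p-A)\,\Phi=\int \langle u,\nabla\Phi\rangle
\end{equation}
for every smooth compactly supported $\Phi$.

Write $y=z+f$ with $z\in L$ and $f\in L^\perp$. Take $\Phi(y)=\varphi(z)\psi(f/\lambda)$, where $\varphi,\psi\ge0$ are smooth, compactly supported, and at least $1$ on the balls of radius $R$ and $1$, respectively. Because $u$ takes values in $L$, only derivatives along $L$ contribute. The right side of~\eqref{eq:div} is therefore
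\[
\int_{L^\perp}\psi(f/\lambda)\int_L\langle u(z+f),\nabla\varphi(z)\rangle\,dz\,df .
\]
Applying Lemma~\ref{lem:average} to each partial derivative of $\varphi$ bounds this by $O(\lambda^{n-p+1/2})$. Finally, $A\le p$ at every generic profile, so the left side of~\eqref{eq:div} is at least the volume in question.
\end{proof}

\subsection{Only the Signs of the Residuals Matter}

Call a profile $y$ \emph{good} if $A(y)\ge p$, and $z^B_i(y)\ne z^{B'}_i(y)$ for all bases $B\ne B'$ and all $i\notin B$. The second condition excludes only a null set, because for $j\in B\setminus B'$ the left side depends on $y_j$ and the right side does not. Taking $B'\ni i$ shows that good profiles are generic. At a good profile, $M(y)=z^B(y)$ for exactly one basis $B$.

\begin{lemma}\label{lem:nonbossy}
Let $z\in L$. Let $r,r'$ have the same basic sign pattern $\tau$ and differ in one coordinate. If $z+r$ and $z+r'$ are good, then $M(z+r)=z$ if and only if $M(z+r')=z$.
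\end{lemma}
\begin{proof}
Let $i\notin B(\tau)$ be the coordinate, put $y'=z+r'$, and suppose $M(z+r)=z$. Both reports of agent $i$ lie strictly on the same side of $z_i$. By~\eqref{eq:clip}, $M_i(y')=z_i=z_i^{B(\tau)}(y')$. Since $y'$ is good, $M(y')=z^{B'}(y')$ for some $B'$, and this equality forces $B'=B(\tau)$. The converse is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a basic pattern $\tau$. Every profile in $K_\tau$ is uniquely of the form $z+r$ with $z\in L$ and $\sign r=\tau$, and this change of coordinates is linear. Let $Q_j$ be the $(n-p)$-dimensional cube of vectors $r$ with $\sign r=\tau$ and $\|r\|_\infty<2^{-j}$. For $r$ uniform in $Q_j$, define
\[
\eps_j(z)=\Pr[z+r\text{ is not good}],\qquad q_j(z)=\Pr[M(z+r)=z].
\]
By Lemma~\ref{lem:interpolation}, the integral of $\eps_j$ over any fixed ball of $L$ is $O(2^{-j/2})$. This is summable in $j$, so $\eps_j(z)\to0$ for almost every $z$.

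Draw $r,r'$ independently from $Q_j$, and pass from $r$ to $r'$ one coordinate at a time. Each vector along the way is uniform in $Q_j$. By Lemma~\ref{lem:nonbossy} and a union bound,
\[
2q_j(z)\bigl(1-q_j(z)\bigr)\le (n+1)\eps_j(z).
\]
Since $Q_{j+1}$ is a $2^{p-n}$ fraction of $Q_j$, we also have $q_{j+1}\le2^nq_j$ and $1-q_{j+1}\le 2^n(1-q_j)$. So once $\eps_j(z)$ is small, $q_j(z)$ is close to $0$ or $1$ and cannot switch between them. It therefore converges, for almost every $z$, to some $\chi_\tau(z)\in\{0,1\}$. Put
\[
E_{\tau,J}(z)=\sup_{j\ge J}\bigl(\eps_j(z)+|q_j(z)-\chi_\tau(z)|\bigr).
\]
These functions are bounded and tend to zero almost everywhere as $J\to\infty$.

By the Lebesgue differentiation theorem, almost every $z_0\in L$ is a Lebesgue point of all the functions $\chi_\tau$ and $E_{\tau,J}$, and satisfies $E_{\tau,J}(z_0)\to0$ for all $\tau$. Fix such a $z_0$, and let
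\[
\Sigma=\{\tau:\chi_\tau(z_0)=1\}.
\]
Call $y=z+r\in K_\tau$ \emph{$\tau$-exceptional} if it is not good, or if the indicator of $M(y)=z$ differs from $\chi_\tau(z_0)$. Draw $z$ uniformly from the ball of radius $2^{-j}$ around $z_0$ in $L$, and $r$ uniformly from $Q_j$. For $j\ge J$, the probability that $z+r$ is $\tau$-exceptional is at most the mean of $E_{\tau,J}(z)+|\chi_\tau(z)-\chi_\tau(z_0)|$. This mean tends to $E_{\tau,J}(z_0)$. As $J$ is arbitrary, the probability tends to zero. The sampled region has volume $\Theta(2^{-jn})$ and contains all points of $K_\tau$ within distance $c2^{-j}$ of $z_0$, for a constant $c>0$. Hence the $\tau$-exceptional profiles have density zero at $z_0$.

Let $G$ be the set of generic profiles that are not $\tau$-exceptional for any $\tau$. It has density one at $z_0$. Every $y\in G$ is good, and for each $\tau$ with $y\in K_\tau$,
\[
\tau\in\Sigma\iff M(y)=z^{B(\tau)}(y).
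\]
So $y$ lies in $K_\tau$ for exactly one $\tau\in\Sigma$. Each chamber is an open cone invariant under $L$, so it has positive density at $z_0$ and meets $G$. Therefore $\Sigma$ is a tiling, and $M=T_\Sigma$ on $G$.
\end{proof}

We use the theorem through the following consequence.

\begin{corollary}\label{cor:inherit}
Let $T$ be the tangent of $M$ at $z_0$, and let $M^\sigma(\xi)=(M(z_0+\sigma\xi)-z_0)/\sigma$. If $\xi$ is a random vector with a density, then $\Pr[M^\sigma(\xi)=T(\xi)]\to1$ as $\sigma\to0$. Moreover, every closed set containing the graphs of all the $M^\sigma$ contains the graph of $T$.
\end{corollary}
\begin{proof}
By equivariance of $T$, the set where $M^\sigma\ne T$ has measure tending to zero within every ball. This gives the first claim. It also shows that the closed set contains $(\xi,T(\xi))$ for a dense set of $\xi$, and $T$ is continuous.
\end{proof}

\section{Efficiency and Robustness of Strategyproof Mechanisms}

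\subsection{An Optimal Mechanism for Every Design}

Fix any norm on $\R^n$. The \emph{ratio} of $M$ is the least $c$ such that $\|y-M(y)\|\le c\,\dist(y,L)$ for all $y$. For the Euclidean norm, $c^2$ is the efficiency measure of~\cite{CPPS18}. For a basic pattern $\tau$, let
\[
\kappa(\tau)=\max_{0\ne r\preceq\tau}\frac{\|r\|}{\dist(r,L)} .
\]
This is finite because such an $r$ has at least $p$ zeros, and so is not in $L$.

\begin{theorem}\label{thm:efficiency}
Fix a design. Below, $\Sigma$ ranges over its tilings.
\begin{enumerate}[label=(\alph*)]
\item The smallest ratio of any strategyproof mechanism is $\min_\Sigma\max_{\tau\in\Sigma}\kappa(\tau)$, and a simplicial mechanism attains it.
\item Let $\xi$ have a density on $\R^n$, let $\ell\ge0$ be a Borel loss on $L$, and put $R^*=\min_\Sigma\E\,\ell(T_\Sigma(\xi))$. Every proper strategyproof $M$ satisfies
\[
\liminf_{\sigma\to0}\ \E\,\ell\!\left(\frac{M(z+\sigma\xi)-z}{\sigma}\right)\ge R^*\qquad\text{for almost every }z\in L.
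\]
A simplicial mechanism has this risk equal to $R^*$ for all $z\in L$ and $\sigma>0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The residuals of $T_\Sigma$ are exactly the accepted vectors, and a profile has the same distance to $L$ as its residual. So $T_\Sigma$ has ratio $\max_{\tau\in\Sigma}\kappa(\tau)$. A strategyproof mechanism with finite ratio $c$ is proper, and by Corollary~\ref{cor:inherit} its tangents have ratio at most $c$. This proves (a). The bound in (b) follows from Corollary~\ref{cor:inherit} and Fatou's lemma. The last claim follows from equivariance.
\end{proof}

For example, let $n=d+2$, so that $L^\perp$ is spanned by a single vector $c$. A tiling names one agent to absorb the residual when $c^Ty>0$, and one when $c^Ty<0$. The optimal efficiency is thus $\|c\|_2^2/\|c\|_\infty^2$. This equals the worst-case value $d+2$ of~\cite{HPMTC26} when all $|c_i|$ are equal. For three points on a line with consecutive gaps $a$ and $b$, it is $1+(a^2+b^2)/(a+b)^2$.

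\subsection{Tolerating Outliers}

\begin{definition}[Robustness]
A mechanism is \emph{$k$-robust} if there is a constant $C$ with the following property. Whenever $z\in L$, $\delta\ge0$, and $|y_i-z_i|\le\delta$ for all but at most $k$ agents, we have $\|M(y)-z\|_\infty\le C\delta$.
\end{definition}

Robust mechanisms are proper, and by Corollary~\ref{cor:inherit} their tangents are equally robust. If incentives are ignored, $k$-robustness is achievable whenever $n\ge2k+p$, by minimizing the $(n-k)$-th smallest absolute residual~\cite{Rousseeuw84}.

Given a residual vector $r$ and a direction $z\in L$, say that agent $i$ \emph{opposes} $z$ if $z_i\ne0$ and $r_iz_i\le0$. These are the agents who lose when the hyperplane moves slightly in direction $z$.

\begin{lemma}[Opposition Lemma]\label{lem:oppose}
A simplicial mechanism is $k$-robust if and only if it accepts every vector with at most $k$ nonzero entries. In that case, at every accepted $r$, every nonzero $z\in L$ is opposed by more than $k$ agents.
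\end{lemma}
\begin{proof}
For the first claim, take $\delta=0$ in one direction, and use equivariance and the Lipschitz property in the other. For the second, obtain $w$ from $z$ by setting the entries of the opposing agents to zero. Then $w\preceq r$, so $T(w)=0$. If at most $k$ agents oppose $z$, then $w-z$ is accepted too, so $T(w)=z$, a contradiction.
\end{proof}

A design is \emph{polynomial} if $x_i=(t_i,t_i^2,\dots,t_i^d)$ with $t_1<\dots<t_n$. For $d=1$, every design is polynomial after reordering the agents.

\begin{theorem}\label{thm:outliers}
Let $d,k\ge1$.
\begin{enumerate}[label=(\alph*)]
\item On a polynomial design with $n\le(d+2)k$, no strategyproof mechanism is $k$-robust.
\item On a polynomial design with $n\ge(d+2)(k+1)$, some simplicial mechanism is $k$-robust.
\item On any design with $n>(2d+2)k$, some simplicial mechanism is $k$-robust.
\end{enumerate}
\end{theorem}
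\begin{proof}
We prove (a) here. The constructions for (b) and (c) are in Appendix~\ref{app:robust}.

By passing to a tangent, we may assume that the mechanism is simplicial. Give it the profile $y_i=t_i^p$. The outcome interpolates a basis $B=\{b_1<\dots<b_p\}$, so the residual is $r_i=\prod_{b\in B}(t_i-t_b)$. For nonempty $D\subseteq B$, the vector $z^D_i=\prod_{b\in B\setminus D}(t_i-t_b)$ lies in $L$, and
\[
r_iz^D_i=(z_i^D)^2\prod_{b\in D}(t_i-t_b).
\]
Hence $z^{\{b_1\}}$ is opposed only by the agents $i\le b_1$, and $-z^{\{b_p\}}$ only by the agents $i\ge b_p$. Likewise, $z^{\{b_j,b_{j+1}\}}$ is opposed only by the agents with $b_j\le i\le b_{j+1}$. Lemma~\ref{lem:oppose} gives $b_1\ge k+1$, $n-b_p\ge k$, and $b_{j+1}-b_j\ge k$ for $j<p$. Adding these yields $n\ge(p+1)k+1$.
\end{proof}

\section{Strategyproofness with Private Features}\label{sec:private}

Now let each agent report both $x_i$ and $y_i$. A mechanism is a family $(M^x)$, with one member for each design in general position, and we view its outputs as affine functions. We consider only misreports that preserve general position. This strengthens the impossibility results, and the positive result is stated on the same domain. Strategyproofness now means that
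\begin{equation}\label{eq:private}
\bigl(y_i-v(x_i)\bigr)\bigl(o(x_i)-v(x_i)\bigr)\le0
\end{equation}
whenever $v$ is the outcome when agent $i$ reports $(x_i,y_i)$, and $o$ is the outcome after she alone changes her report.

\begin{theorem}\label{thm:private}
Let $d\ge1$, and let features be private.
\begin{enumerate}[label=(\alph*)]
\item If $n\ge d+3$, some strategyproof mechanism is $1$-robust on every design.
\item No strategyproof mechanism is $2$-robust on every design.
\item Let $(M^x)$ be strategyproof with every $M^x$ proper, and let $\xi$ be a standard Gaussian vector. For every design $x$ and almost every $z\in L$,
\[
\liminf_{\sigma\to0}\ \Pr\bigl[\|M^x(z+\sigma\xi)-z\|_\infty>\sigma\bigr]\ge7^{-(d+2)} .
\]
\end{enumerate}
\end{theorem}

The bound in (c) does not depend on $n$. With public features, by contrast, $L_1$ regression is strategyproof, and on well-spread designs its error divided by $\sigma$ tends to zero as $n$ grows. Part (a) is proved in Appendix~\ref{app:one}.

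For (b) and (c), let $(M^x)$ be strategyproof with every $M^x$ proper, and fix a design $x^*$. Choose a countable dense set $V\subset\R^d$, disjoint from the points of $x^*$, whose union with them is in general position. This union supports countably many designs. By Theorem~\ref{thm:main}, at almost every affine function $v_0$, each of the corresponding mechanisms $M^x$ has a tangent $T^x$. Fix such a $v_0$.

The family $(T^x)$ satisfies~\eqref{eq:private}. Indeed, fix two designs that differ only in agent $i$, and draw the $n+1$ labels involved from a Gaussian distribution. By Corollary~\ref{cor:inherit}, both rescaled mechanisms agree with their tangents with probability tending to one. So~\eqref{eq:private} holds for the tangents at almost all labels, and at all labels by continuity.

\subsection{Two Outliers Cannot Be Tolerated}

Part (b) follows from the next lemma, since tangents inherit robustness.

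\begin{lemma}\label{lem:two}
For some design $x$ with features in $V$, the mechanism $T^x$ is not $2$-robust.
\end{lemma}
\begin{proof}
Suppose they are all $2$-robust. Given a basis $B$ and $a\in B$, let $\rho_a$ be the affine function that equals $1$ at $x_a$ and $0$ at the other features of $B$. The \emph{vote matrix} of a basic pattern $\tau$ with $B(\tau)=B$ is
\[
\alpha_{ia}=\tau_i\,\sign\rho_a(x_i)\in\{-1,1\}\qquad(i\notin B,\ a\in B).
\]
It records whether agent $i$ wants the hyperplane to move in direction $\rho_a$. A feature $x'\in V$ and a sign $s$ define a linear functional $u(v)=s\,v(x')$ on affine functions, which we call a \emph{pull}. Positive multiples of pulls are dense among linear functionals. In particular, for fixed $B$ and $x_B$, every sign matrix occurs as a vote matrix.

\medskip\noindent\emph{Step 1: for fixed $B$ and $x_B$, acceptance depends only on the vote matrix.}
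We can change agents one at a time, passing through unused features if needed. So it suffices to change the feature and sign of one agent $i\notin B$ while preserving her row.

Fix reports for the others that put $B$ on the zero hyperplane, realize their signs, and have no $p+1$ points on a common hyperplane. Call a hyperplane through $p$ of these reports a \emph{vertex}. Let $u$ be a pull with an unused feature $x'$ and sign $s$, and let $i$ report $(x',sH)$. By robustness, the outcome stays bounded as $H\to\infty$. So for large $H$ it is a vertex $v(u)$. This is the unique vertex whose residual pattern, completed by the sign $s$ for agent $i$, is accepted. Let $P$ be the convex hull of the finitely many vertices $v(u)$. By~\eqref{eq:private}, $v(u)$ maximizes $u$ over $P$.

Let $[v,w]$ be an edge of $P$. Take an agent $a$ in the basis of $v$ but not in that of $w$, and define $\rho_a$ from the basis of $v$. We claim that the edge is parallel to $\rho_a$. Let $u_0$ be any functional whose set of maximizers on $P$ is this edge. Up to scaling, $u_0$ is a limit of pulls $u$ maximized only at $v$, and also of pulls $u'$ maximized only at $w$. Raise the label of $a$ by a small $\eps>0$. This moves $v$ to $v+\eps\rho_a$, fixes $w$, and preserves both residual patterns. So these two hyperplanes are still the outcomes for all the pulls $u$ and $u'$, respectively. By~\eqref{eq:private},
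\[
u(v+\eps\rho_a-w)\ge0\ge u'(v+\eps\rho_a-w).
\]
In the limit, $u_0(\rho_a)=0$. Such functionals $u_0$ span the annihilator of $v-w$, which proves the claim.

By general position, no pull of agent $i$ vanishes on such a $\rho_a$. So each has a unique maximizer on $P$. Thus $v(u)=0$ exactly when $0$ is an extreme point of $P$ and $u$ decreases along every edge leaving it. By the claim, this depends only on the signs of $u(\rho_a)$ for $a\in B$, which form row $i$.

\medskip\noindent\emph{Step 2: if $\alpha$ is accepted, $i\ne i'$, and $a\ne b$, then flipping $\alpha_{ia}$ or flipping $\alpha_{i'b}$ gives an accepted matrix.}
Fix reports for the agents other than $i$ and $i'$ as in Step 1, realizing their rows of $\alpha$. Choose a generic functional that vanishes on $\rho_a$ and has sign $\alpha_{ic}$ on $\rho_c$ for each $c\neq a$. It is a positive multiple of $v\mapsto s\,v(x')$ for some sign $s$ and some $x'\in\R^d$. The point $x'$ lies on the affine span of the features of $B\setminus\{a\}$, and on no other span of $d$ fixed features. So $V$ contains two features near $x'$ that are separated by this span and by no other. With sign $s$, the first realizes row $i$ of $\alpha$, and the second realizes that row with $\alpha_{ia}$ flipped. Choose a sign and two further features for $i'$ in the same way, using $b$.

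Give $i$ and $i'$ very large labels with the chosen signs. Let $v_{00},v_{10},v_{01},v_{11}$ be the outcomes in the four resulting designs, where the first index records the feature of $i$. By $2$-robustness, all four are vertices of the fixed reports, and $v_{00}=0$. If the basis of an outcome does not contain $B\setminus\{a\}$, then switching the feature of $i$ preserves its vote matrix. By Step 1, the outcome then does not change. The same holds for $i'$ and $B\setminus\{b\}$.

Suppose neither flip is accepted. Then $v_{10}\ne v_{00}$, so the basis of $v_{10}$ contains $B\setminus\{a\}$, and $v_{10}$ is a nonzero multiple of $\rho_a$. Its basis therefore omits $a$, and so does not contain $B\setminus\{b\}$. Hence $v_{11}=v_{10}$. By symmetry, $v_{11}=v_{01}$ is a nonzero multiple of $\rho_b$. This is impossible.

\medskip\noindent\emph{Step 3.}
Fix $B$ and $x_B$ for which some vote matrix is accepted, and take an accepted matrix with the fewest negative entries. By Step 2, any two negative entries share a row or a column. So they all lie in one row or all lie in one column. Since $p\ge2$, some column $a$ has at most one negative entry. Then $\rho_a$ is opposed only by $a$ and at most one other agent. This contradicts Lemma~\ref{lem:oppose}.
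\end{proof}

\subsection{The Error Does Not Vanish}

To prove (c), we carry the failure of robustness over to the given design $x^*$.

\begin{proof}[Proof of Theorem~\ref{thm:private}(c)]
Call a set $S$ of agents \emph{decisive} at a design if some profile with zero labels outside $S$ has outcome $o\ne0$ under the tangent. By Lemmas~\ref{lem:oppose} and~\ref{lem:two}, some design with features in $V$ has a decisive set of size two. We move the agents to their features in $x^*$ one at a time, using two facts about an agent $l$ who has not yet moved.

First, if $l\notin S$ and $o(x_l)\ne0$, then $S$ remains decisive after $l$ moves. Otherwise, she could obtain the zero hyperplane by reporting $(x_l^*,0)$, and this violates~\eqref{eq:private} when her true point is $(x_l,0)$.

Second, $S\cup\{l\}$ is always decisive after $l$ moves. To see this, we may assume $o(x_l^*)\ne0$. Indeed, at most $d$ agents outside $S$ have $o(x_i)=0$, so some affine $g$ vanishes at their features but not at $x_l^*$. Adding $\eps g(x_i)$ to the labels in $S$, for small $\eps$, makes $o+\eps g$ the outcome, because it has the residual signs that $o$ had. Now let $l$ report $(x_l^*,o(x_l^*))$. She could obtain $o$ with her old report. By~\eqref{eq:private}, the new outcome passes through her point, so it is nonzero.

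While more than $d$ agents outside $S$ have not moved, the first fact applies to one of them. We then move the rest, including the two members of $S$, using the second fact. This gives a decisive set of size at most $d+2$ at $x^*$. So $T=T^{x^*}$ fails to accept some $\omega\in\{-1,0,1\}^n$ with at most $d+2$ nonzero entries.

Suppose $\omega_i\xi_i>1$ for every $i$ with $\omega_i\ne0$. If $\|T(\xi)\|_\infty\le1$, then $\omega\preceq\xi-T(\xi)$, so $\omega$ would be accepted. Hence $\|T(\xi)\|_\infty>1$ on this event. Its probability is at least $7^{-(d+2)}$, since $\Pr[\xi_1>1]>1/7$. Corollary~\ref{cor:inherit} completes the proof.
\end{proof}

\section{Discussion}

Theorem~\ref{thm:main} describes a strategyproof mechanism where the data nearly fit a hyperplane. This is enough for any criterion that is invariant under rescaling. It does not say how different tangents can be joined into one mechanism, which is what a global characterization would require. It also leaves out randomized mechanisms, and designs that are not in general position, where Lemma~\ref{lem:nonbossy} is no longer available.

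Theorem~\ref{thm:efficiency} reduces the choice of a mechanism to a finite problem, but the number of tilings can be enormous. Can a nearly optimal one be found and evaluated in polynomial time? How close does the best weighted $L_1$ mechanism come? For outliers, the optimal fraction on the worst design lies between $1/(2d+2)$ and $1/(d+2)$, and we do not know its value for $d\ge2$.

Finally, Theorem~\ref{thm:private} shows that exact strategyproofness, unanimity, and consistent estimation cannot be combined when features are private. It would be valuable to know whether consistency can be recovered by randomizing, by giving up unanimity, or by verifying the features of a few agents.

\appendix
\section{Missing Proofs}

\subsection{Averages Along $L$ Are H\"older Continuous}\label{app:average}

\begin{proof}[Proof of Lemma~\ref{lem:average}]
Let $m(y)=\int_Lu(y+z)\phi(z)\,dz\in L$, and write $\Delta_hm(y)=m(y+h)-m(y)$. All estimates below are uniform for base points and increments in any fixed bounded set. The function $m$ is locally bounded, and $m(0)=0$. It has two further properties.
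\begin{enumerate}[label=(\roman*)]
\item For $z'\in L$, we have $\Delta_{z'}m=O(\|z'\|)$, since the shift can be moved onto $\phi$.
\item The $i$-th coordinate of $\Delta_{te_i}m$ is $O(|t|)$, by~\eqref{eq:clip}.
\end{enumerate}

We claim that for every $S\subseteq N$ with $|S|\le p$, and all numbers $t_i=O(\|h\|)$,
\[
\Delta_h^{p-|S|}\prod_{i\in S}\Delta_{t_ie_i}\,m=O(\|h\|).
\]
We use downward induction on $|S|$. Let $|S|=p$. Difference operators commute, so by (ii) each coordinate in $S$ is $O(\|h\|)$. These coordinates determine an element of $L$, which proves this case. For $|S|<p$, choose $z'\in L$ that agrees with $h$ on $S$ and has norm $O(\|h\|)$. Then $h=z'+\sum_{i\notin S}t_ie_i$ with $t_i=O(\|h\|)$. By telescoping, one factor $\Delta_h$ is a sum of translates of $\Delta_{z'}$ and of the $\Delta_{t_ie_i}$ with $i\notin S$. The first term is bounded by (i), and the others by induction.

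Taking $S=\emptyset$ gives $\Delta_h^pm=O(\|h\|^{1/2})$. We lower the order as in the proof of Marchaud's inequality~\cite{DL93}. Suppose $\Delta_h^{k+1}m=O(\|h\|^{1/2})$ for some $k\ge1$. Since $\Delta_{2h}=\Delta_h(2+\Delta_h)$, the operator $\Delta_{2h}^k-2^k\Delta_h^k$ is a fixed linear combination of translates of $\Delta_h^{k+1}$. Hence
\[
\|\Delta_h^km(y)\|\le2^{-k}\|\Delta_{2h}^km(y)\|+O(\|h\|^{1/2}).
\]
For $0<\|h\|\le1$, iterate this $J$ times, where $1<2^J\|h\|\le2$. We obtain
\[
\|\Delta_h^km(y)\|\le O(2^{-kJ})+\sum_{j<J}2^{-kj}\,O\bigl((2^j\|h\|)^{1/2}\bigr)=O(\|h\|^{1/2}).
\]
Descending to $k=1$ gives $m(h)=\Delta_hm(0)=O(\|h\|^{1/2})$.
\end{proof}

\subsection{Robust Simplicial Mechanisms}\label{app:robust}

We use the standard criterion for $L_1$ decoding~\cite{CT05}:
\begin{equation}\label{eq:nsp}
\sum_{i\in S}w_i|z_i|<\frac12\sum_{i\in N}w_i|z_i|\qquad\text{for all nonzero }z\in L\text{ and all }|S|\le k .
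\end{equation}
If it holds and $y$ has at most $k$ nonzero entries, the triangle inequality shows that $0$ is the unique minimizer of $\sum_iw_i|y_i-z_i|$ over $L$. By compactness, \eqref{eq:nsp} survives small changes to the weights and features. So we may take the weights generic. The tiling of Example~\ref{ex:l1} then accepts every such $y$, and its mechanism is $k$-robust by Lemma~\ref{lem:oppose}.

\begin{proof}[Proof of Theorem~\ref{thm:outliers}(c)]
We use Forster's transform, as has been done for robust estimation without incentives~\cite{HM13,DPT21}. Let $\bar x_i=(x_i,1)$. Any $p$ of these vectors are independent. Forster's theorem~\cite{Forster02} then gives an invertible matrix $F$ such that the unit vectors $u_i=F\bar x_i/\|F\bar x_i\|$ satisfy $\sum_iu_iu_i^T=(n/p)I$. Put $w_i=1/\|F\bar x_i\|$. Up to scaling, every nonzero $z\in L$ has $w_iz_i=\theta^Tu_i$ for a unit vector $\theta$. Each $|\theta^Tu_i|$ is at most $1$, and their sum is at least $\sum_i(\theta^Tu_i)^2=n/p>2k$. So~\eqref{eq:nsp} holds.
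\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:outliers}(b)]
We construct a tiling for one polynomial design, and then show that it is a tiling for all of them.

Split the agents into consecutive groups numbered $0,\dots,p$, of sizes $n_j\ge k+1$. For the moment, place all of group $j$ at $t=j$, and give its members weight $\binom pj/n_j$. Every nonzero polynomial $g$ of degree at most $d$ satisfies $\sum_j(-1)^j\binom pjg(j)=0$. So each group contributes at most half of $\sum_iw_i|g(t_i)|$, and each agent at most a $1/(2k+2)$ fraction. Thus~\eqref{eq:nsp} holds. After a small perturbation, we obtain a strictly increasing $t^0$ and a tiling $\Sigma$ for it that accepts every vector with at most $k$ nonzero entries.

For any strictly increasing $t$, let $\nu_t(y)$ be the number of $\tau\in\Sigma$ with $y\in K_\tau$. The wall $W_C$ has a normal $c$, given by divided differences, whose signs alternate along $C$ and do not depend on $t$. Consider a point on this wall and no other. Let $\omega$ be the residual pattern of the hyperplane through the points of $C$, so that $\omega$ vanishes exactly on $C$. Crossing the wall there changes membership only in the cones $K_{\omega\pm e_i}$ with $i\in C$. Each of these occupies the side on which $\pm c_i\,c^Ty>0$. So the jump of $\nu_t$ is determined by $\omega$ and $\Sigma$, independently of $t$.

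Every pattern $\omega$ with exactly $p+1$ zeros occurs in this way for $t^0$: take a profile with signs $\omega$ and generic magnitudes. Since $\nu_{t^0}=1$ on generic profiles, all jumps are zero. Hence $\nu_t$ is constant on generic profiles for every $t$. Evaluating it at a fixed generic profile shows that this constant is locally constant in $t$. The strictly increasing sequences form a connected set, so the constant is always $1$. Thus $\Sigma$ is a tiling for every $t$, and Lemma~\ref{lem:oppose} applies.
\end{proof}

\subsection{Tolerating One Outlier with Private Features}\label{app:one}

\begin{proof}[Proof of Theorem~\ref{thm:private}(a)]
By ignoring the other agents, we may assume $n=p+2$. For each design, $\R^n/L$ is a plane in which any two of the vectors $g_i$ are independent. The $2n$ rays through the vectors $\pm g_i$ cut this plane into sectors. These form a tiling that accepts every $\pm e_i$. Its mechanism is $1$-robust, so by Lemma~\ref{lem:oppose} every nonzero direction is opposed by at least two agents. We show that this implies~\eqref{eq:private}.

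Fix an agent $i$ and the reports of the other $p+1$ agents. Up to scaling, their features satisfy a unique relation $\sum_{l\ne i}c_l(x_l,1)=0$, and all $c_l$ are nonzero. Choose the sign so that $s=\sum_{l\neq i}c_ly_l\ge0$. The residuals $r_l$ of any hyperplane satisfy $\sum_{l\ne i}c_lr_l=s$. Let $P$ be the set of hyperplanes with $c_lr_l\ge0$ for all $l\ne i$. It is a simplex, or a point if $s=0$. Its vertices are the hyperplanes through $p$ of these $p+1$ reports.

Whatever $i$ reports, the outcome lies in $P$. Otherwise $c_mr_m<0<c_lr_l$ for two agents $l,m\ne i$. Some affine function takes the value $1/c_l$ at $x_l$, the value $-1/c_m$ at $x_m$, and $0$ at the remaining $p-1$ fixed features, since these values respect the relation. Only $i$ can oppose this direction, a contradiction.

Now let $v$ be the truthful outcome, with residuals $r$, and suppose that~\eqref{eq:private} fails. Then $r_i\ne0$, so $v$ passes through $p$ other reports and is a vertex of $P$. Some $o\in P$ has $r_i\,(o-v)(x_i)>0$, so the same holds for some vertex $w\neq v$ of $P$. Among the other agents, $v$ misses only some $l$, and $w$ misses only some $m\ne l$. The direction $w-v$ equals $r_l$ at $x_l$ and vanishes at the remaining $p-1$ fixed features other than $x_m$. Agent $i$ does not oppose it either. So only $m$ opposes it, a contradiction.
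\end{proof}

\end{document}
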